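\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ram}{R}
\newcommand{\oram}{\widetilde{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\link}{\textsc{Link}}
\newcommand{\graft}{\textsc{Graft}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{primed}{Theorem}
\newenvironment{thmprime}[1]
  {\renewcommand{\theprimed}{\ref*{#1}$'$}\begin{primed}}
  {\end{primed}}

\title{Tight bounds for restricted online Ramsey numbers of matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the restricted online Ramsey game, Painter hides a $t$-coloring of $E(K_n)$, and Builder uncovers it one edge at a time until he has seen a monochromatic matching of a prescribed size.
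Briggs and Cox showed that $O(n\log t)$ queries suffice whenever such a matching must exist, and they asked whether the factor $\log t$ is needed.
We show that $O(n)$ queries suffice, whatever the number of colors.
When the target is a matching with $r\geq2$ edges and $n$ is its Ramsey number, the optimal number of queries is $(2+o(1))n$ as $t\to\infty$.
Once $n$ exceeds the Ramsey number by a factor of $1+O(\log^3t/t)$, we determine the optimal number of queries exactly: it equals a lower bound due to Dvo\v{r}\'ak.
\end{abstract}

\section{Introduction}

Given graphs $G_1,\dots,G_t$, the \emph{Ramsey number} $\ram(G_1,\dots,G_t)$ is the smallest $n$ for which every coloring $\chi\colon E(K_n)\to[t]$ has, for some $i$, a copy of $G_i$ in color $i$.
This paper is about how much of the coloring has to be inspected in order to find such a copy.

Fix $n\geq\ram(G_1,\dots,G_t)$ and let Painter choose $\chi$ in secret.
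Builder \emph{queries} edges one after another and is told their colors.
An edge that has been queried is \emph{exposed}, and Builder wins when, for some $i$, the exposed edges of color $i$ contain $G_i$.
The \emph{restricted online Ramsey number} $\oram(G_1,\dots,G_t;n)$ is the number of queries that the best strategy needs in the worst case.
When all $t$ graphs equal $G$, we write $\ram_t(G)$ and $\oram_t(G;n)$.
The game with an unlimited supply of vertices goes back to Beck~\cite{B93} and to Kurek and Ruci\'nski~\cite{KR05}.
The restricted game appears in work of Conlon, Fox, Grinshpun and He~\cite{CFGH}, and was studied for cliques by Gonzalez, He and Zheng~\cite{GHZ}.
\medskip

Our targets are matchings, and $rK_2$ stands for a matching with $r$ edges.
Throughout, $\lg=\log_2$, $t\geq 2$, the numbers $r_1,\dots,r_t$ are positive integers, and
\[
    r:=\max_i r_i,\qquad m:=1+\sum_{i=1}^t(r_i-1).
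\]
Note that $r\leq m\leq tr$.
The following three results were known.

\begin{theorem}[Cockayne and Lorimer~\cite{CL75}]\label{thm:cl}
    $\ram(r_1K_2,\dots,r_tK_2)=m+r$.
\end{theorem}

\begin{theorem}[Briggs and Cox~\cite{BC20}]\label{thm:bc}
    If $n\geq m+r$, then, reading $\lg 0$ as $0$,
    \[
        \oram(r_1K_2,\dots,r_tK_2;n)\leq\frac{2t-1+(t-3)\lg(t-2)}{t+1}\,n.
    \]
\end{theorem}

\begin{theorem}[Dvo\v{r}\'ak~\cite{D21}]\label{thm:dv}
    If $n\geq m+r$, then $\oram(r_1K_2,\dots,r_tK_2;n)\geq\max\{m,3m-n\}$.
\end{theorem}

Dvo\v{r}\'ak states the bound $3m-n$; the easy bound $m$ comes from the same strategy.
Now take $r_1=\dots=r_t$ and $n=\ram_t(rK_2)$.
Dvo\v{r}\'ak's bound is then exact for $t\in\{2,3\}$~\cite{D21}, but for large $t$ and $r$ the two theorems leave a gap between roughly $2n$ and $n\lg t$.
Briggs and Cox asked whether $\oram_t(rK_2;n)=\Omega(n\log t)$, and Dvo\v{r}\'ak left open which of the two bounds is closer to the truth.
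We show that the lower bound is essentially correct.

\begin{thmprime}{thm:bc}\label{thm:upper}
    There is an absolute constant $C$ such that, for all $n\geq m+r$,
    \[
        \oram(r_1K_2,\dots,r_tK_2;n)\leq\max\{m,3m-n\}+Cr\lg^5t.
    \]
\end{thmprime}

This removes the logarithm from Theorem~\ref{thm:bc} and answers the question of Briggs and Cox in the negative.

\begin{corollary}\label{cor:linear}
    There is an absolute constant $C'$ such that $\oram(r_1K_2,\dots,r_tK_2;n)\leq C'm\leq C'n$ for all $t$, all $r_1,\dots,r_t$ and all $n\geq m+r$.
    Moreover, if $r\geq2$ and $n=\ram_t(rK_2)$, then, uniformly in $r$,
    \[
        \oram_t(rK_2;n)=\biggl(2+O\biggl(\frac{\lg^5t}{t}\biggr)\biggr)n.
    \]
\end{corollary}

If Builder has a few more vertices at his disposal, the error term vanishes.

\begin{thmprime}{thm:dv}\label{thm:exact}
    There is an absolute constant $C\geq1$ such that, for all $n\geq m+Cr\lg^3t$,
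    \[
        \oram(r_1K_2,\dots,r_tK_2;n)=\max\{m,3m-n\}.
    \]
\end{thmprime}

For $r\geq2$, this determines $\oram_t(rK_2;n)$ for every $n\geq\bigl(1+O(\lg^3t/t)\bigr)\ram_t(rK_2)$.
We do not know whether the same formula holds in the remaining window just above the Ramsey number.
We have not optimized the constants, and for small $t$ our error term is larger than the bound of Theorem~\ref{thm:bc}.
\medskip

Like Briggs and Cox, we let Builder search for a large properly colored subgraph.
Their strategy runs a new binary search each time it extends a tree, which is the source of the logarithm.
Ours keeps the queries that fail to enlarge the subgraph as alternative edges, and it spends at most two queries per edge on average.
A version of their binary search is used only to collect the last few edges.
The proofs do not depend on Theorems~\ref{thm:cl} and~\ref{thm:bc}.

Section~\ref{sec:exact} contains the proof of Theorem~\ref{thm:exact}, with Builder's strategy first and Painter's second.
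Theorem~\ref{thm:upper} is proved in Section~\ref{sec:threshold}.
In Section~\ref{sec:remarks} we deduce Corollary~\ref{cor:linear} and pose two questions.

\section{Monochromatic matchings}

In a properly colored graph, each color class is a matching.
We will use the following two facts repeatedly.
\begin{itemize}
    \item If Builder has exposed a properly colored graph with $m$ edges, then he has won.
    \item Until he has won, there are no $r$ vertex-disjoint exposed edges of the same color.
\end{itemize}
If $n\geq2m$, then Builder wins by querying $m$ disjoint edges, which gives the upper bounds in both theorems.
So, when describing Builder's strategies, we assume that
\[
    m+r\leq n<2m.
\]
Then $r\geq2$, $n<2tr$ and $\max\{m,3m-n\}=3m-n$.
We allow Builder to query an edge more than once, and we count every query.
Set
\[
    H:=\lceil\lg(2t)\rceil,\qquad \Delta:=1+\bigl\lceil\log_{7/6}(7t)\bigr\rceil.
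\]
Both numbers are $O(\lg t)$, and we have $H\geq2$, $\Delta\geq3$ and $n<2^Hr$.
An isolated vertex counts as a tree.
Thus a graph on $n$ vertices with at most $\kappa$ tree components has at least $n-\kappa$ edges.

\subsection{Above the Ramsey number}\label{sec:exact}

\paragraph{Builder's strategy.}
We first describe the structure that Builder maintains.
A \emph{stick} is an exposed edge.
A \emph{cherry} is a path on three vertices whose two edges are exposed and have the same color.
Sticks and cherries are both called \emph{pieces}.

\begin{defn}\label{defn:good}
    Fix two disjoint sets of $k$ vertices each, whose elements are called \emph{hubs} and \emph{tips}.
    A \emph{good system} $\cP$ is a family of pieces on these vertices, each with a designated \emph{owner}, such that
    \begin{enumerate}
        \item\label{it:disjoint} pieces of the same color are vertex-disjoint;
        \item\label{it:tips} each piece contains at most one tip, and each tip lies in exactly one piece;
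        \item\label{it:owner} a cherry is owned by its middle vertex, which is a hub; a stick containing a tip is owned by that tip; any other stick is owned by one of its ends;
        \item\label{it:once} no vertex owns two pieces.
    \end{enumerate}
    A \emph{root} is a hub that owns no piece, and a \emph{spare} is a tip that lies in a cherry.
    A color \emph{covers} a vertex if the vertex lies in a piece of that color.
\end{defn}

Let $\rho(\cP)$ be the number of roots, $\gamma(\cP)$ the number of cherries, and $\sigma(\cP)$ the number of sticks owned by hubs.
Define a graph $F(\cP)$ as follows.
Its vertices are the hubs and the tips that are not spares.
Its edges are the sticks, together with one edge from each cherry, chosen so that it joins two hubs.

\begin{lemma}\label{lem:count}
    Let $\cP$ be a good system with $k$ hubs, and let $F=F(\cP)$.
    Then $F$ is properly colored, it has at most $\rho(\cP)$ tree components, and
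    \[
        e(F)=|\cP|=|V(F)|-\rho(\cP),\qquad k=\rho(\cP)+\gamma(\cP)+\sigma(\cP).
    \]
\end{lemma}

\begin{proof}
    By Item~\ref{it:disjoint}, different pieces contribute different edges and $F$ is properly colored.
    Every vertex of $F$ other than a root owns exactly one piece, and it is an end of the edge which that piece contributes.
    So in each component of $F$ the number of edges equals the number of non-roots.
    This gives the formula for $e(F)$ and shows that every tree component contains a root.
    Finally, each hub is a root, the owner of a cherry, or the owner of a stick, and these cases are exclusive.
\end{proof}

For a graph $F$, put $s(F):=2e(F)-|V(F)|$.
The next lemma shows that a query between two suitable roots makes progress whatever Painter answers.

\begin{lemma}\label{lem:link}
    Let $v,x$ be distinct roots of a good system $\cP$, and suppose that no color covers both of them.
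    There is a procedure $\link(\cP,v,x)$ which queries only the edge $vx$ and returns a good system $\cP^*$, on the same hubs and tips, such that
    \begin{enumerate}
        \item\label{it:progress} $2|\cP^*|+\gamma(\cP^*)\geq2|\cP|+\gamma(\cP)+1$ and $|\cP^*|\leq|\cP|+1$;
        \item\label{it:surplus} $s(F(\cP^*))\leq s(F(\cP))+2$, and if equality holds then $\sigma(\cP^*)\geq1$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The procedure is as follows.
    \medskip

\begin{algorithmic}[1]
\Procedure{Link}{$\cP,v,x$}
    \State \textbf{Query} $vx$, and let $c$ be its color
    \State Exchange the names of $v$ and $x$ if necessary, so that $c$ does not cover $x$
    \If{$c$ does not cover $v$}\Comment{Case (a)}
        \State Add the stick $vx$, owned by $v$
    \ElsIf{$v$ lies in a stick $uv$ of color $c$}\Comment{Case (b)}
        \State Replace $uv$ by the cherry $uvx$, owned by $v$
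    \Else\Comment{Case (c)}
        \State Let $vbp$ be the cherry of color $c$ containing $v$
        \State Replace $vbp$ by the two sticks $vx$ and $bp$
        \State Let $v$ own $vx$; let $p$ own $bp$ if $p$ is a tip, and let $b$ own it otherwise
    \EndIf
    \State\Return the resulting system
\EndProcedure
\end{algorithmic}
    \medskip

    In Case (c), the vertex $v$ is indeed an end of its cherry, because a root is never a middle vertex.
    Item~\ref{it:disjoint} of Definition~\ref{defn:good} is preserved because $c$ did not cover $x$.
    Items~\ref{it:tips} and~\ref{it:owner} are preserved because $v$ and $x$ are hubs.
    For Item~\ref{it:once}, note that $v$ owned nothing before the call.
    In Case (c), the hub $b$ has given up its cherry, and if $p$ is a tip then it lies in no other piece.
    So $\cP^*$ is good.

    The changes in the relevant quantities are listed below.
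    \[
    \begin{array}{l|cccc}
        & |\cP| & \gamma(\cP) & |V(F(\cP))| & s(F(\cP))\\\hline
        \text{(a)} & +1 & 0 & 0 & +2\\
        \text{(b), $u$ a tip} & 0 & +1 & -1 & +1\\
        \text{(b), $u$ a hub} & 0 & +1 & 0 & 0\\
        \text{(c), $p$ a tip} & +1 & -1 & +1 & +1\\
        \text{(c), $p$ a hub} & +1 & -1 & 0 & +2
    \end{array}
    \]
    Both claims follow, since in Cases (a) and (c) the new stick $vx$ is owned by a hub.
\end{proof}

Builder plays in \emph{phases}.
A phase on a vertex set $U$ opens with queries to $k=\lfloor|U|/2\rfloor$ disjoint edges inside $U$.
One end of each of these edges becomes a hub and the other becomes a tip, so the $k$ edges form a good system.
The \emph{level} of a hub is the number of queries made at it so far in this phase; initially every level is $1$.
Builder now repeats the following step for as long as he can:
\begin{quote}
    choose two roots which have the same level, less than $\Delta$, and which are not covered by a common color, and apply $\link$ to them.
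\end{quote}
No level ever exceeds $\Delta$, so the phase ends, and $F(\cP)$ always has maximum degree at most $\Delta$.
Also, a hub of level $j$ is covered by at most $j$ colors.
Pairing equal levels, much as in union by rank, ensures that few hubs reach a high level.

\begin{lemma}\label{lem:phase}
    If a phase ends before Builder has won, then its final system has at most $r\Delta^2$ roots.
\end{lemma}

\begin{proof}
    Let $n_j$ be the number of hubs whose final level is at least $j$.

    \begin{claim}\label{claim:decay}
        For every $j\geq1$, we have $\sum_{i>j}n_i\leq6n_j$.
    \end{claim}

    \begin{proof}
        At any moment, call a vertex \emph{high} if it is a hub whose current level is at least $j$.
        Give a stick weight $2$ if both of its ends are high.
        Give a cherry weight $3$ if all of its vertices are high, and weight $1$ if its middle vertex and exactly one end are high.
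        All other pieces have weight $0$.
        A piece of positive weight is owned by a high vertex, so the total weight never exceeds $3n_j$.

        Raising a level cannot lower any weight.
        We examine the effect of a call to $\link$ before the levels of $v$ and $x$ are raised.

        Suppose first that $v$ and $x$ are high.
        Case (a) adds a stick of weight $2$.
        Case (b) replaces weight $2$ by $3$ if $u$ is high, and weight $0$ by $1$ otherwise.
        Case (c) replaces weight $3$ by $2+2$ if $b$ and $p$ are both high, and otherwise replaces weight at most $1$ by $2$.
        So the total weight increases by at least $1$.

        Otherwise neither $v$ nor $x$ is high, since their levels are equal.
        Then a piece of positive weight is removed only in Case (c) with $b$ and $p$ both high.
        There a cherry of weight $1$ gives way to the stick $bp$ of weight $2$.
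        So the total weight does not decrease.

        It follows that at most $3n_j$ calls are made on roots of level at least $j$.
        A call on roots of level $i$ moves two hubs from level $i$ to level $i+1$, so there are exactly $n_{i+1}/2$ such calls.
        Summing over $i\geq j$ proves the claim.
    \end{proof}

    Write $N_j=\sum_{i\geq j}n_i$.
    The claim gives $N_1\leq7k$ and $N_{j+1}\leq6(N_j-N_{j+1})$, that is, $N_{j+1}\leq\frac67N_j$.
    Since $k\leq n/2<tr$, the choice of $\Delta$ yields
    \[
        n_\Delta\leq7k\,(6/7)^{\Delta-1}\leq k/t\leq r.
    \]

    Now let $j<\Delta$, and suppose that $v$ is a root of level $j$ at the end of the phase.
    As Builder has no step left, every other root of level $j$ is covered by one of the at most $j$ colors that cover $v$.
    Each color has at most $r-1$ pieces, and each piece contains at most two roots.
    Hence at most $1+2(r-1)j\leq2rj$ roots have level $j$.
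    The total number of roots is therefore at most
    \[
        r+\sum_{j=1}^{\Delta-1}2rj=r+r\Delta(\Delta-1)\leq r\Delta^2.\qedhere
    \]
\end{proof}

The spares of one phase are reused in the next.
Combining the phases gives the following lemma, on which both of our theorems rest.

\begin{lemma}\label{lem:stage}
    With at most $3m-n$ queries, Builder can either win, or expose a properly colored spanning subgraph of $K_n$ with maximum degree at most $\Delta$ and at most $r(H\Delta^2+1)$ tree components.
\end{lemma}

\begin{proof}
    Builder plays $H$ phases, on sets $U_1,\dots,U_H$.
    Here $U_1=V(K_n)$ and $U_{i+1}=U_i\setminus V(F_i)$, where $F_i$ is the graph $F(\cP)$ at the end of the $i$th phase.

    At any moment, let $G$ be the union of the graphs of the completed phases and the graph of the current phase, and let $\sigma=\sigma(\cP)$ for the current system $\cP$.
    While a phase is being opened, its graph is the matching queried so far, and we take $\sigma=0$.
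    The union is vertex-disjoint, so $G$ is properly colored.
    Each query adds at most one edge to $G$, so $e(G)\leq m$ up to the end of the game.

    There is one additional rule.
    As soon as $s(G)\geq2m-n$, Builder \emph{interrupts} the phases and queries $m-e(G)$ disjoint edges outside $V(G)$.
    There is room for these edges, because
    \[
        n-|V(G)|=n+s(G)-2e(G)\geq2\bigl(m-e(G)\bigr),
    \]
    and they win the game.

    We now count queries.
    Consider one phase, with current system $\cP$ and graph $F=F(\cP)$, and let $q$ be the number of queries made in it so far.
    Just after the opening, $q=k=2|\cP|+\gamma(\cP)-k$.
    By Lemma~\ref{lem:link}(\ref{it:progress}) and Lemma~\ref{lem:count}, at all later times
    \[
        q\leq2|\cP|+\gamma(\cP)-k=2e(F)-\rho(\cP)-\sigma(\cP)=e(F)+s(F)-\sigma(\cP).
    \]
    During the opening we have $q=e(F)$ and $s(F)=0$.
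    Adding over the phases, the total number $Q$ of queries satisfies
    \begin{equation}\label{eqn:cost}
        Q\leq e(G)+s(G)-\sigma
    \end{equation}
    at every moment up to and including the interruption.

    At all of these moments we also have $s(G)-\sigma\leq2m-n$.
    Indeed, $s(G)$ starts at $0<2m-n$ and is not changed by opening queries.
    By Lemma~\ref{lem:link}(\ref{it:surplus}), when it first reaches $2m-n$ it can overshoot by at most $1$, and only if $\sigma\geq1$.
    Thus \eqref{eqn:cost} gives $Q\leq e(G)+2m-n$.
    Even after adding $m-e(G)$ final queries, the total is at most $3m-n$.

    Finally, suppose that Builder completes all $H$ phases without interrupting or winning.
    Every hub of the $i$th phase belongs to $F_i$, so $|U_{i+1}|\leq\lceil|U_i|/2\rceil$.
    Hence at most $\lceil n/2^H\rceil\leq r$ vertices lie outside $G$, and we add them to $G$ as isolated vertices.
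    By Lemmas~\ref{lem:count} and~\ref{lem:phase}, each $F_i$ has at most $r\Delta^2$ tree components.
    The resulting graph is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
    Choose $C$ so that $H\Delta^2+1\leq C\lg^3t$ for all $t\geq2$.
    If $n\geq m+Cr\lg^3t$, then the graph in Lemma~\ref{lem:stage} has at least $n-r(H\Delta^2+1)\geq m$ edges.
    So Builder wins within $3m-n$ queries in either outcome of the lemma.
    The matching lower bound is Theorem~\ref{thm:dv}.
\end{proof}

\paragraph{Painter's strategy.}
For the reader's convenience we recall Dvo\v{r}\'ak's argument~\cite{D21}.
Since Builder is deterministic, Painter may decide on the colors as the game goes along.

\begin{proof}[Proof of Theorem~\ref{thm:dv}]
    Painter keeps a collection of pairwise disjoint \emph{tokens}, each of which is an edge or a vertex and carries a color.
    Suppose that Builder queries a new edge $f$.
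    If some end $v$ of $f$ lies in a token, she gives $f$ the color of that token and shrinks the token to $v$.
    Otherwise she makes $f$ a new token, and she gives it a color $i$ that has fewer than $r_i-1$ tokens, if there is such a color.

    Every exposed edge of color $i$ either is a token of color $i$ or contains a vertex token of color $i$.
    So Builder cannot win before the $m$th token is created.
    If $b$ tokens are vertices at that moment, then $2(m-b)+b\leq n$, and at least $m+b$ queries have been made.
    Since $b\geq\max\{0,2m-n\}$, the bound follows.
\end{proof}

\subsection{Down to the Ramsey number}\label{sec:threshold}

\paragraph{Builder's strategy.}
After Lemma~\ref{lem:stage}, Builder has to reduce the number of tree components to $r$.
He does so by grafting trees onto one another.
The search in the next lemma, including its use of a proper $2$-coloring of the vertices of the tree, is adapted from the procedure \textsc{TreeExtend} of Briggs and Cox~\cite{BC20}.
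That procedure attaches a single edge, whereas we attach a tree and control the part that is left over.

We write $\chi(T)$ for the set of colors on the edges of $T$.
A \emph{centroid} of a tree $T$ is a vertex $v$ such that every component of $T-v$ has at most $|V(T)|/2$ vertices; every tree has one.

\begin{lemma}\label{lem:graft}
    Let $T$ and $S$ be vertex-disjoint, exposed, properly colored trees, and let $xy$ be an edge of $S$ of color $c\notin\chi(T)$.
    Suppose that $c$ is the only color which appears in $S$ at both $x$ and $y$.
    There is a procedure $\graft(T,S,xy)$ which makes at most $1+\lg|V(T)|$ queries and returns an exposed, properly colored tree $T^*$ such that
    \begin{enumerate}
        \item $V(T)\subseteq V(T^*)\subseteq V(T)\cup V(S)$;
        \item the vertices of $S$ outside $T^*$, if there are any, induce a subtree of $S-xy$;
        \item $\chi(T^*)\supseteq\chi(T)\cup\{c\}$.
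    \end{enumerate}
\end{lemma}

\begin{proof}
    For $z\in\{x,y\}$, let $S[z]$ be the component of $S-xy$ that contains $z$.
    For a color $d\neq c$, at most one edge of $S$ of color $d$ meets $\{x,y\}$.
    If there is such an edge $f$, let $S_d$ be the component of $S-f$ that contains $xy$; otherwise let $S_d=S$.
    In either case, $S_d$ has no edge of color $d$ at $x$ or at $y$.
    \medskip

\begin{algorithmic}[1]
\Procedure{Graft}{$T,S,xy$}
    \State Choose $\eta\colon V(T)\to\{x,y\}$ with different values on adjacent vertices
    \State $T'\gets T$
    \Loop
        \State $v\gets$ a centroid of $T'$
        \State \textbf{Query} $v\eta(v)$, and let $d$ be its color
        \If{$d=c$}
            \State\Return $T+v\eta(v)+S[\eta(v)]$\Comment{Case (i)}
        \ElsIf{no edge of $T$ at $v$ has color $d$}
            \State\Return $T+v\eta(v)+S_d$\Comment{Case (ii)}
        \Else
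            \State Let $vw$ be the edge of $T$ at $v$ that has color $d$
            \If{$w\notin V(T')$}
                \State\Return $T-vw+v\eta(v)+w\eta(w)+S_d$\Comment{Case (iii)}
            \Else
                \State $T'\gets$ the component of $T'-v$ containing $w$
            \EndIf
        \EndIf
    \EndLoop
\EndProcedure
\end{algorithmic}
    \medskip

    The tree $T'$ is never empty, and each update at least halves its number of vertices.
    This gives the bound on the number of queries.

    The loop maintains the following property: if $ab\in E(T)$ with $a\notin V(T')$ and $b\in V(T')$, then $a\eta(a)$ is exposed and has the same color as $ab$.
    This is vacuous at the start.
    After an update, the only edge that leaves the new $T'$ but did not leave the old one is $vw$, and $\chi(v\eta(v))=\chi(vw)$.

    We check the three possible outputs.
    \begin{itemize}
        \item In Case (i), the new edge has color $c$, which appears neither in $T$ nor at $\eta(v)$ in $S[\eta(v)]$.
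        The vertices left out are those of the other component of $S-xy$.
        \item In Case (ii), the new edge has color $d$, which appears neither at $v$ in $T$ nor at $\eta(v)$ in $S_d$.
        \item In Case (iii), the property above shows that $w\eta(w)$ is exposed and has color $d$.
        As $\eta(v)\neq\eta(w)$, the two new edges are disjoint.
        They join the two components of $T-vw$ to $S_d$, and no other edge of color $d$ in $T^*$ meets $v$, $w$, $x$ or $y$.
    \end{itemize}
    So $T^*$ is always a properly colored tree that retains all colors of $T$.
    In Cases (ii) and (iii) it contains $xy$, and the vertices left out, if any, form the component of $S-f$ that does not contain $xy$.
\end{proof}

We can now complete Builder's strategy.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
    Builder starts with the strategy of Lemma~\ref{lem:stage}.
    If he has not won, let $G$ be the spanning graph that it provides.
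    We show that $6rH^3\Delta^2=O(r\lg^5t)$ further queries suffice.
    All the estimates below are made on the assumption that he has not yet won.

    Builder sets aside the components of $G$ that are not trees.
    He maintains a partition of the remaining vertices into exposed, properly colored trees, each labeled \emph{main} or \emph{loose}.
    At the start these are the tree components of $G$, and all of them are loose.
    Every loose tree will be a subtree of $G$, and so will have maximum degree at most $\Delta$.

    The \emph{rank} of a loose tree $A$ is $1+\lfloor\lg|V(A)|\rfloor$.
    Fix a centroid in each loose tree; deleting it leaves components of smaller rank.
    Two loose trees are \emph{compatible} if they have the same rank and no color appears in both trees at their respective centroids.
    Builder uses two operations.
    \medskip

    \noindent\textbf{Splitting} a loose tree of rank at least $2$.
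    Delete all edges at its centroid.
    This needs no queries, and it produces at most $\Delta+1$ loose trees, all of smaller rank.
    \medskip

    \noindent\textbf{Absorbing} two compatible trees $A$ and $B$ of rank $h$, with centroids $x$ and $y$.
    Query $xy$ and let $c$ be its color.
    By symmetry, assume that $c$ does not appear at $y$ in $B$.
    If $A$ has an edge of color $c$ at $x$, delete it; the part of $A$ not containing $x$ becomes a loose tree of rank less than $h$.
    What remains of $A$, together with $B$ and $xy$, is a properly colored tree $S$ in which $c$ is the only color at both $x$ and $y$.

    If every main tree contains the color $c$ (for instance, if there are no main trees), then $S$ becomes a new main tree.
    Otherwise, take a main tree $T$ with $c\notin\chi(T)$ and replace it by $\graft(T,S,xy)$.
    The part of $S$ that is left out, if any, becomes a loose tree.
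    By Lemma~\ref{lem:graft} it is a subtree of $A$ or of $B$, so its rank is at most $h$.
    \medskip

    Thus an absorption does not increase the number of loose trees, creates none of rank greater than $h$, and strictly decreases the number of rank $h$.
    Whenever a main tree is created, all main trees have a color in common.
    Hence there are never more than $r-1$ main trees.

    Builder goes through the ranks $h$ in decreasing order, from the largest down to $1$.
    If $h\leq H$, he absorbs compatible pairs of rank $h$ until none is left.
    Then, if $h\geq2$, he splits all remaining loose trees of rank $h$.

    Loose trees of rank $1$ are single vertices, and any two of them are compatible.
    So at most one loose tree survives this process.
    The components set aside, the main trees and the surviving loose tree then form a properly colored spanning graph with at most $r$ tree components.
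    This graph has at least $n-r\geq m$ edges, so Builder has won by this point.
    It remains to count his queries.

    \begin{claim}\label{claim:loose}
        There are never more than $2rH\Delta^2$ loose trees.
    \end{claim}

    \begin{proof}
        Only a split can increase the number of loose trees, and it adds at most $\Delta$.
        The trees split at rank $h$ are disjoint and have at least $2^{h-1}$ vertices each.
        So the number of splits at ranks above $H$ is at most $\sum_{h>H}n/2^{h-1}=2n/2^H\leq2r$.

        For $2\leq h\leq H$, no two of the trees split at rank $h$ are compatible.
        Fix one of them.
        At most $\Delta$ colors appear at its centroid, each of the other trees contains one of these colors, and each color lies in at most $r-1$ disjoint trees.
        So at most $1+\Delta(r-1)\leq r\Delta$ trees are split at rank $h$.

        Since $\Delta\geq3$, the number of loose trees is always at most
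        \[
            r(H\Delta^2+1)+\Delta\bigl(2r+(H-1)r\Delta\bigr)\leq2rH\Delta^2.\qedhere
        \]
    \end{proof}

    By Claim~\ref{claim:loose}, Builder performs at most $2rH\Delta^2$ absorptions at each of the ranks $1,\dots,H$.
    An absorption that creates or enlarges a main tree gives it a new color and fewer than $2^{H+1}$ new vertices, and a main tree never loses a color.
    So every main tree has at most $t\,2^{H+1}\leq2^{2H}$ vertices.
    By Lemma~\ref{lem:graft}, an absorption therefore costs at most $2+2H\leq3H$ queries.
    In total, Builder wins within
    \[
        3m-n+6rH^3\Delta^2
    \]
    queries.
\end{proof}

\section{Remarks}\label{sec:remarks}

The error terms above depend on $t$, which may be much larger than $m/r$ when the $r_i$ are unequal.
This dependence can be removed by grouping colors.

\begin{lemma}\label{lem:group}
    Theorems~\ref{thm:upper} and~\ref{thm:exact} remain true if $\lg t$ is replaced by $\lg(5m/r)$.
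\end{lemma}

\begin{proof}
    Only the upper bounds need proof, and as before we may assume that $m+r\leq n<2m$, so that $m>r\geq2$.
    Partition $[t]$ into as few classes as possible, subject to $\sum_{i\in I}(r_i-1)\leq r-1$ for every class $I$.
    Let $t'$ be the number of classes; then $t'\geq2$ because $m>r$.
    By minimality, at most one class has sum at most $(r-1)/2$, and so
    \[
        t'\leq1+\frac{2(m-1)}{r-1}\leq\frac{5m}{r}.
    \]
    Builder treats each class $I$ as a single color, with target $r_I=1+\sum_{i\in I}(r_i-1)$.
    This $t'$-color game has the same parameters $m$ and $r$.
    A matching of $r_I$ edges with colors in $I$ has $r_i$ edges of color $i$ for some $i\in I$, so a win in the new game is a win in the original one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
    The function $z\mapsto z\lg^5(5/z)$ is bounded on $(0,1]$.
    Taking $z=r/m$ in Lemma~\ref{lem:group} gives
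    \[
        \oram(r_1K_2,\dots,r_tK_2;n)\leq2m+Cr\lg^5(5m/r)=O(m).
    \]
    If $r_1=\dots=r_t=r\geq2$ and $n=m+r=(t+1)(r-1)+2$, then $\max\{m,3m-n\}=2n-3r$ and $r\leq2n/(t+1)$.
    The second statement now follows from Theorems~\ref{thm:dv} and~\ref{thm:upper}.
\end{proof}

The strategy of Section~\ref{sec:exact} cannot reach the Ramsey number by itself.
Once the spares of a phase have been reused, the cherries of that phase no longer provide alternative edges, and its remaining roots are abandoned.
Each phase therefore leaves some trees behind, and we only know how to join them at a polylogarithmic cost per edge.
We have no example in which this extra cost is necessary.

\begin{question}\label{q:exact}
    Does $\oram(r_1K_2,\dots,r_tK_2;n)=\max\{m,3m-n\}$ hold for every $n\geq m+r$?
    In particular, is $\oram_t(rK_2;n)=(2t-1)r-2t+2$ when $n=\ram_t(rK_2)$?
\end{question}

A positive answer would show that one can take $C'=2$ in Corollary~\ref{cor:linear}, and by the second part of that corollary no smaller constant is possible.
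Even the following consequence of Question~\ref{q:exact} is open.

\begin{question}
    Can Builder always win within $2n$ queries when $n\geq\ram(r_1K_2,\dots,r_tK_2)$?
\end{question}

\end{document}
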